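\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{rem}{Remark}

\newcommand\dd{\,\mathrm{d}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bS{\mathbb{S}}
\newcommand\E{\mathcal{E}_{\alpha}}
\newcommand\cA{\mathcal{A}}
\newcommand\cR{\mathcal{R}}

\begin{document}
\title[$L^p$ extremals up to the diagonal endpoint]{On $L^p$ extremals for fractional surfaces up to the diagonal endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^p\to L^q$ Fourier extension inequality for the surface $(\xi,|\xi|^\alpha)$ in $\bR^{d+1}$, $\alpha>2$. Di, Liu and Yan proved that extremal sequences are precompact up to symmetries for $1<p\le2$ and $d\ge2$. We obtain the optimal range $1<p<2+\alpha/d$ for all $\alpha>2$ when $d\le2$, and for $\alpha>\alpha_d$ when $d\ge3$, where $\alpha_d\le8/3$ and $\alpha_d\to2$. At the endpoint $p=q=2+\alpha/d$ the inequality still holds, but precompactness fails. When this endpoint is an even integer, we determine the sharp constant and show that it is not attained.
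\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge1$ and $\alpha>2$, and parametrize the fractional surface in $\bR^{d+1}$ by $\Gamma(\xi):=(\xi,|\xi|^\alpha)$. Its Fourier extension operator is
\[\E f(z):=\int_{\bR^d}e^{iz\cdot\Gamma(\xi)}f(\xi)\dd\xi,\qquad z=(x,t)\in\bR^{d+1}.\]
By scaling, an estimate from $L^p$ to $L^q$ is possible for only one value of $q$. Accordingly we set
\begin{equation}\label{E:M}
M_{\alpha,p}:=\sup_{\|f\|_{L^p(\bR^d)}=1}\|\E f\|_{L^q(\bR^{d+1})},\qquad q:=\frac{d+\alpha}{d}p',\qquad p_*:=2+\frac\alpha d .
\end{equation}
Thus $q>p$ exactly when $p<p_*$, and $q=p$ at the \textit{diagonal endpoint} $p=p_*$.

Suppose that $M_{\alpha,p}$ is finite. An \textit{extremal} is a unit vector of $L^p$ attaining the supremum in \eqref{E:M}, and an \textit{extremal sequence} is a sequence of unit vectors approaching it. The problem is invariant under the operators
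\[D_\lambda f(\xi):=\lambda^{-d/p}f(\xi/\lambda),\qquad T_zf(\xi):=e^{iz\cdot\Gamma(\xi)}f(\xi),\qquad \lambda>0,\quad z\in\bR^{d+1},\]
because
\begin{equation}\label{E:sym}
\E D_\lambda f(x,t)=\lambda^{(d+\alpha)/q}\E f(\lambda x,\lambda^\alpha t),\qquad \E T_zf=\E f(\cdot+z).
\end{equation}
We call $\{f_n\}$ \textit{precompact up to symmetries} if some sequence of the form $\{T_{z_n}D_{\lambda_n}f_n\}$ has a subsequence converging in $L^p$.

For $p=2$, existence questions of this type have a large literature; see \cite{DY,FVV} and the references there. For general $p$, Stovall \cite{St20} proved precompactness for the paraboloid at every $p>1$ that lies below an exponent where the extension estimate holds. Her method has since been adapted to the moment curve \cite{BS}, the sphere \cite{FS}, the cone \cite{NOST} and the hyperbolic paraboloid \cite{BOS}. The closest work is that of Di, Liu and Yan \cite[Theorem 1.1]{DLY}. For $d\ge2$ and $\alpha>2$, they proved that $M_{\alpha,p}$ has extremals when $1\le p\le2$, and that extremal sequences are precompact up to symmetries when $1<p\le2$. They also remarked that their method would give existence for $p<p_0$ if $M_{\alpha,p_0}$ were known to be finite.

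The purpose of this article is to find the exact range of precompactness and to examine its endpoint. Put
\[\alpha_1=\alpha_2:=2,\qquad\alpha_3:=\frac{12}5,\qquad\alpha_d:=\frac{2d}{d-1}\quad(d\ge4).\]
In particular $\alpha_d\le8/3$ in every dimension.

\begin{thm}\label{T:main}
Let $d\ge1$ and $\alpha>2$.
\begin{enumerate}
\item[(a)] Suppose $\alpha>\alpha_d$. Then $M_{\alpha,p}$ is finite if and only if $1\le p\le p_*$. Extremals exist for all $p\in[1,p_*)$, and every extremal sequence is precompact up to symmetries for all $p\in(1,p_*)$.
\item[(b)] For every $\alpha>2$, the number $P:=\sup\{p:M_{\alpha,p}<\infty\}$ lies in $(2,p_*]$. Existence holds for $p\in[1,P)$, and precompactness holds for $p\in(1,P)$.
\end{enumerate}
\end{thm}

The second theorem shows that the range of precompactness in (a) cannot be enlarged. Define
\[K_\alpha(x):=\int_{\bR^d}e^{i(x\cdot\xi+|\xi|^\alpha)}|\xi|^{-d/p_*}\dd\xi,\qquad
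\Lambda_{d,\alpha}:=\Big(\frac{2\alpha}{|\bS^{d-1}|}\Big)^{1/p_*}\|K_\alpha\|_{L^{p_*}(\bR^d)},\]
where $|\bS^0|=2$. The integral is a Fourier transform in the sense of distributions. Lemma \ref{L:power} shows that $K_\alpha\in L^{p_*}$.

\begin{thm}\label{T:end}
Let $d\ge1$, $\alpha>2$ and $p=q=p_*$. Suppose that $M_{\alpha,p_*}$ is finite, as it is whenever $\alpha>\alpha_d$, and in particular in cases \textup{(b)} and \textup{(c)} below.
\begin{enumerate}
\item[(a)] Some extremal sequence is not precompact up to symmetries. Moreover $M_{\alpha,p_*}\ge\Lambda_{d,\alpha}$.
\item[(b)] If $\alpha\ge d$, then no nonnegative function is an extremal.
\item[(c)] If $\alpha/d$ is an even integer, then $M_{\alpha,p_*}=\Lambda_{d,\alpha}$ and there are no extremals.
\end{enumerate}
\end{thm}

For example, for the surface $(\xi,|\xi|^4)$ in $\bR^3$ the inequality holds exactly for $1\le p\le4$, and it has extremals exactly for $1\le p<4$.

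The condition $q>p$, listed as necessary in \cite{DLY}, should therefore read $q\ge p$ when $\alpha>2$. Diagonal endpoint bounds for degenerate surfaces are a known phenomenon; see Sogge \cite{So} and Schwend--Stovall \cite{SS}. The boundedness assertions above come from existing restriction theorems and a summation over annuli, in the spirit of \cite{SS,St17}.

\begin{rem}
The 2026 preprints \cite{OA1,OA2} are needed only to verify boundedness when $\alpha\le8/3$ and either $d=2$ or $d\ge6$. Everything else rests on refereed results.

Two questions are not settled here. For $d\ge3$ and $2<\alpha\le\alpha_d$ we do not prove that $P=p_*$. Our proof would give this from the restriction conjecture for positively curved hypersurfaces. Also, when $\alpha/d$ is not an even integer, we do not decide whether a complex-valued extremal exists at $p=p_*$.
\end{rem}

The proof of Theorem \ref{T:main} keeps the two stages of \cite{St20,DLY}, localization in frequency and then in space-time, and it uses Stovall's almost orthogonality of profiles. Since $\alpha>2$, our exponents lie in the interior of the region of estimates valid on one annulus. This extra room replaces the bilinear estimates and the $L^2$ profile decomposition of \cite{DLY}. At the diagonal endpoint, splitting a function between distant scales costs nothing, so a different argument is needed. There we compare an extremal with its own dilates by means of a vector-valued inequality.

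Section \ref{S:pre} collects the results we quote. Section \ref{S:off} proves Theorem \ref{T:main}, and Section \ref{S:end} proves Theorem \ref{T:end}.

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the running parameters. We abbreviate Lebesgue norms by $\|\cdot\|_p$, and write $f_E:=f\chi_E$ and $\cA_N:=\{2^N\le|\xi|<2^{N+1}\}$. When $M_{\alpha,p}$ is finite, $\E$ is extended from $L^1\cap L^p$ to $L^p$ by continuity.

\section{Preliminaries}\label{S:pre}

\subsection{Estimates on one annulus}
Let $\cR$ be the set of points $(1/a,1/b)\in[0,1]^2$ for which
\[\|\E f_{\cA_0}\|_b\lesssim\|f\|_a\qquad\text{for all }f\in L^a(\bR^d).\]
This set is convex by the Riesz--Thorin theorem. By H\"older's inequality it contains $[0,1]\times\{0\}$ and is stable under decreasing the first coordinate. The Hessian of $|\xi|^\alpha$ is positive definite away from the origin, so the Stein--Tomas theorem \cite{Stein} gives
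\begin{equation}\label{E:ST}
\Big(\frac12,\frac d{2(d+2)}\Big)\in\cR.
\end{equation}

\begin{lem}[Known diagonal estimates]\label{L:known}
Let $\Sigma\subset\bR^n$ be a compact smooth hypersurface, possibly with boundary, with positive definite second fundamental form. Its extension operator maps $L^r(\Sigma)$ boundedly into $L^r(\bR^n)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$ and $r>4$ \cite{Ho,Zy};
\item[(ii)] $n\ge3$ is odd and $r>2\frac{3n+1}{3n-3}$, or $n$ is even and $r>2\frac{3n+2}{3n-2}$ \cite[Theorem 1.2 and Section 12]{GHI};
\item[(iii)] $n=3$ and $r>3$ \cite{OA1};
\item[(iv)] $n\ge3$, $\Sigma=\bS^{n-1}$ and $r>\frac{2n}{n-1}$ \cite[Corollary 9.3]{OA2}; see also \cite{Ch}.
\end{enumerate}
\end{lem}

Case (iv) does not apply directly to the fractional surface. We use it through a slicing argument of the kind found in Nicola \cite{Ni}.

\begin{lem}\label{L:diag}
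If $r>2+\alpha_d/d$, then $(1/r,1/r)\in\cR$.
\end{lem}
\begin{proof}
For $d=1,2,3$, apply cases (i), (iii), (ii), respectively, with $n=d+1$. For $d\ge4$ the hypothesis reads $r>2d/(d-1)$. In polar coordinates,
\[\E f_{\cA_0}(x,t)=\int_1^2e^{it\rho^\alpha}G_\rho(x)\rho^{d-1}\dd\rho,\qquad G_\rho(x):=\int_{\bS^{d-1}}e^{i\rho x\cdot\omega}f(\rho\omega)\dd\omega.\]
Take $\rho^\alpha$ as the variable of integration. The Hausdorff--Young and H\"older inequalities give
\[\int_\bR|\E f_{\cA_0}(x,t)|^r\dd t\lesssim\int_1^2|G_\rho(x)|^r\dd\rho.\]
Now integrate in $x$ and apply (iv) with $n=d$.
\end{proof}

Case (ii) alone gives the same conclusion for $r>2+\frac8{3d}$ in all dimensions, and it gives the whole lemma for $3\le d\le5$. This justifies the first paragraph of the remark in the introduction.

\subsection{Interpolation}
We use the Riesz--Thorin theorem for complex mixed-norm spaces \cite{BP}. The reciprocals of the exponents are interpolated linearly, and the operator norm is at most the corresponding geometric mean. We also use the identity $(L^{q_0},L^{q_1})_{1/2,q}=L^q$ in the following discrete form.

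\begin{lem}[{\cite[Sections 3.2, 3.3 and 5.2]{BL}}]\label{L:J}
Let $1\le q_0<q<q_1\le\infty$ with $1/q_0+1/q_1=2/q$, and let $\beta>1$. If $\|u_N\|_{q_0}\le\beta^{-N}c_N$ and $\|u_N\|_{q_1}\le\beta^Nc_N$ for all $N\in\bZ$, then
\[\Big\|\sum_Nu_N\Big\|_q^q\lesssim\sum_Nc_N^q.\]
\end{lem}

\section{The off-diagonal theory}\label{S:off}
We first find the range of boundedness. We then localize an extremal sequence in frequency and in space-time, and deduce that it converges. In this section and the next, $M:=M_{\alpha,p}$.

\subsection{The range of exponents}
Call $p\in(1,p_*]$ \textit{interior} if $(1/p,1/q)$ is an interior point of $\cR$.

\begin{lem}\label{L:int}
An exponent $p\in(1,p_*]$ is interior in each of the following cases:
\begin{enumerate}
\item[(i)] $p>2$ and $q>2(d+2)/d$;
\item[(ii)] $M_{\alpha,\tilde p}<\infty$ for some $\tilde p>p$;
\item[(iii)] $p=p_*$ and $\alpha>\alpha_d$.
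\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{E:ST}, $\cR$ contains the rectangle $[0,\frac12]\times[0,\frac d{2(d+2)}]$, which gives (i).

For the other cases, note that if a convex planar set contains a segment and a point strictly on each side of its line, then the open segment lies in the interior of the set. In (ii), take the segment from $(1,0)$ to $(1/\tilde p,1/\tilde q)$, where $\tilde q$ corresponds to $\tilde p$ as in \eqref{E:M}. The origin lies below its line, and the point \eqref{E:ST} lies above it because $\alpha>2$. In (iii), Lemma \ref{L:diag} gives $r<p_*$ with $(1/r,1/r)\in\cR$. Take the segment from the origin to this point, together with the points $(1,0)$ and $(0,1/r)$.
\end{proof}

For interior $p$, fix a small $\epsilon>0$ and define
\[\frac1{q_0}:=\frac1q+\epsilon,\qquad\frac1{q_1}:=\frac1q-\epsilon,\qquad\beta:=2^{(d+\alpha)\epsilon},\]
so that $(1/p,1/q_0)$ and $(1/p,1/q_1)$ belong to $\cR$. Rescaling by \eqref{E:sym} gives
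\begin{equation}\label{E:two}
\|\E f_{\cA_N}\|_{q_0}\lesssim\beta^{-N}\|f_{\cA_N}\|_p,\qquad\|\E f_{\cA_N}\|_{q_1}\lesssim\beta^{N}\|f_{\cA_N}\|_p.
\end{equation}
Since $q\ge p$, Lemma \ref{L:J} yields the next statement.

\begin{lem}[Annular refinement]\label{L:ann}
If $p$ is interior, then $M$ is finite and
\[\|\E f\|_q^q\lesssim\sum_N\|f_{\cA_N}\|_p^q\le\sup_N\|f_{\cA_N}\|_p^{q-p}\,\|f\|_p^p.\]
\end{lem}

In the opposite direction, we superpose distant scales.

\begin{lem}[Separated dilates]\label{L:sep}
Let $p>1$, and let $g\in C_c(\bR^d\setminus\{0\})$ satisfy $\E g\in L^q$. Put $g^{J,L}:=\sum_{j=1}^JD_{2^{jL}}g$. For fixed $J$,
\[\|g^{J,L}\|_p=J^{1/p}\|g\|_p\quad\text{for large }L,\qquad\lim_{L\to\infty}\|\E g^{J,L}\|_q=J^{1/q}\|\E g\|_q.\]
Consequently $M=\infty$ for $p>p_*$.
\end{lem}
\begin{proof}
For large $L$ the summands have disjoint supports, which gives the first identity. For the second, approximate $\E g$ in $L^q$ by a function in $C_c(\bR^{d+1}\setminus\{0\})$. The dilations in \eqref{E:sym} are isometries of $L^q$, and the $J$ dilates of the approximant have disjoint supports for large $L$. Finally, if $M$ is finite, the two identities give $J^{1/q}\lesssim J^{1/p}$ for all $J$, so $q\ge p$.
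\end{proof}

\subsection{Frequency localization}
In this subsection and the next, $p$ is interior and $p<p_*$. Hence
\[q>s:=\max\{p,p'\}\ge2.\]
The following is the dichotomy argument of Lions \cite{Li}, applied to the masses of the annuli.

\begin{pro}[Frequency localization]\label{P:freq}
Let $\{f_n\}$ be an extremal sequence, and put $B_k:=\bigcup_{|N|\le k}\cA_N$. After dilating each $f_n$ and passing to a subsequence,
\begin{equation}\label{E:tight}
\lim_{k\to\infty}\limsup_{n\to\infty}\|f_n-(f_n)_{B_k}\|_p=0.
\end{equation}
\end{pro}
\begin{proof}
By Lemma \ref{L:ann}, we may dilate so that $\|(f_n)_{\cA_0}\|_p\gtrsim1$. Pass to a subsequence along which $\|(f_n)_{\cA_N}\|_p^p\to\mu_N$ for every $N$. Then $\mu:=\sum_N\mu_N\in(0,1]$, and we must show that $\mu=1$.

Write $f_n=a_n+b_n+c_n^++c_n^-$, where the four terms are the parts of $f_n$ on the annuli with $|N|\le k$, $k<|N|\le2k$, $N>2k$ and $N<-2k$, respectively. Put $c_n:=c_n^++c_n^-$. Summing \eqref{E:two} gives
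\[\|\E a_n\|_{q_0}+\|\E a_n\|_{q_1}\lesssim\beta^k,\qquad\|\E c_n^+\|_{q_0}+\|\E c_n^-\|_{q_1}\lesssim\beta^{-2k}.\]
By H\"older's inequality, $\|\E a_n\,\E c_n\|_{q/2}\lesssim\beta^{-k}$. The pointwise bound
\[|a+c|^q\le|a|^q+|c|^q+C_q|ac|(|a|+|c|)^{q-2}\]
and another use of H\"older's inequality give
\[\|\E(f_n-b_n)\|_q^q\le M^q\big(\|a_n\|_p^q+\|c_n\|_p^q\big)+O(\beta^{-k}).\]
Let $n\to\infty$ and then $k\to\infty$. The quantities $\|a_n\|_p^p$, $\|b_n\|_p^p$, $\|c_n\|_p^p$ tend to $\mu$, $0$, $1-\mu$. Hence $1\le\mu^{q/p}+(1-\mu)^{q/p}$. Since $q>p$ and $\mu>0$, this forces $\mu=1$.
\end{proof}

\subsection{Space-time localization}
The next inequality, and its proof by interpolation, are adapted from Stovall \cite[Section 4]{St20}.

\begin{lem}[Almost orthogonality]\label{L:bessel}
Suppose that $\|f_n\|_p\le1$ and that $T_{z_n^j}f_n\rightharpoonup\phi^j$ in $L^p$ for $1\le j\le J$, where $|z_n^j-z_n^l|\to\infty$ for $j\ne l$. Then $\sum_j\|\phi^j\|_p^s\le1$.
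\end{lem}
\begin{proof}
Fix finitely many disjoint cubes $Q$, and let $V$ be the span of their indicator functions. On $V^J$ define
\[S_n(\psi_1,\dots,\psi_J):=\sum_jT_{z_n^j}\psi_j.\]
This operator has norm at most one from $\ell^1(L^1)$ to $L^1$ and from $\ell^1(L^\infty)$ to $L^\infty$. Each $\E\chi_Q$ is Lipschitz and lies in $L^q$, so it vanishes at infinity. Therefore the Gram matrix of the functions $|Q|^{-1/2}T_{z_n^j}\chi_Q$ tends to the identity, and $S_n$ has norm $1+o(1)$ from $\ell^2(L^2)$ to $L^2$.

We may regard $V^J$ as a space of functions on a finite product set. Interpolation then shows that $S_n$ has norm at most $1+o(1)$ from $\ell^{s'}(L^{p'})$ to $L^{p'}$. Thus
\[\Big|\sum_j\int\phi^j\psi_j\Big|=\lim_{n\to\infty}\Big|\int f_n\,S_n(\psi_1,\dots,\psi_J)\Big|\le\Big(\sum_j\|\psi_j\|_{p'}^{s'}\Big)^{1/s'}.\]
Step functions are dense in $L^{p'}$, so the lemma follows by duality.
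\end{proof}

\begin{pro}[A large profile]\label{P:prof}
Let $\{f_n\}$ be an extremal sequence satisfying \eqref{E:tight}, and let $0<\delta<1/2$. Along a subsequence, there are points $z_n$ such that
\[T_{z_n}f_n\rightharpoonup\phi,\qquad\|\phi\|_p^{q-s}\ge1-2\delta.\]
\end{pro}
\begin{proof}
Choose $k$ so that $u_n:=\E(f_n)_{B_k}$ satisfies $\liminf_n\|u_n\|_q^q\ge(1-\delta)M^q$. The functions $u_n$ are uniformly bounded and uniformly Lipschitz. By \eqref{E:two} they are also bounded in $L^{q_0}$. So we may fix $\sigma>0$ such that, for all $n$,
\[\int_{\{|u_n|\le\sigma\}}|u_n|^q\le\sigma^{q-q_0}\|u_n\|_{q_0}^{q_0}\le\delta M^q.\]

Choose a maximal $1$-separated subset of $\{|u_n|>\sigma\}$. Around each of its points, $|u_n|>\sigma/2$ on a ball of fixed radius. Its cardinality is therefore bounded independently of $n$. After passing to a subsequence, the cardinality is constant and each mutual distance either stays bounded or tends to infinity. Group together the points at bounded distance, and select one point from each group. This gives $z_n^1,\dots,z_n^J$ with mutual distances tending to infinity, and $R<\infty$, such that
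\[\{|u_n|>\sigma\}\subset\bigcup_{j=1}^J\{z:|z-z_n^j|<R\}.\]

Along a further subsequence, $T_{z_n^j}f_n\rightharpoonup\phi^j$ for each $j$. Then $u_n(\cdot+z_n^j)\to\E\phi^j_{B_k}$ pointwise. Bounded convergence on the ball of radius $R$ and Lemma \ref{L:bessel} give
\[(1-2\delta)M^q\le\sum_j\|\E\phi^j_{B_k}\|_q^q\le M^q\sum_j\|\phi^j\|_p^q\le M^q\max_j\|\phi^j\|_p^{q-s}.\qedhere\]
\end{proof}

\subsection{The $L^p$ convergence}
\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
For $p=1$ we have $M=1$, and every nonnegative function of integral one is an extremal.

Lemma \ref{L:sep} gives $P\le p_*$. Since $\alpha>2$, Lemma \ref{L:int}(i) applies to all $p$ slightly larger than $2$, so $P>2$ by Lemma \ref{L:ann}. If $\alpha>\alpha_d$, then $M_{\alpha,p_*}$ is finite by Lemmas \ref{L:int}(iii) and \ref{L:ann}. Interpolation with $p=1$ gives finiteness on $[1,p_*]$, and $P=p_*$. It remains to prove precompactness for $1<p<P$, since the limit of an extremal sequence is an extremal.

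Such a $p$ is interior by Lemma \ref{L:int}(ii). Let $\{f_n\}$ be an extremal sequence. By Proposition \ref{P:freq} we may assume \eqref{E:tight}. Apply Proposition \ref{P:prof} repeatedly with $\delta\to0$, and take a diagonal subsequence. We obtain points $z_n^l$ and functions $\phi^l$, $l\ge1$, such that
\[T_{z_n^l}f_n\rightharpoonup\phi^l,\qquad\|\phi^l\|_p^s>\frac12,\qquad\lim_{l\to\infty}\|\phi^l\|_p=1.\]
For each $l$ the sequence $z_n^l-z_n^1$ is bounded, since otherwise a subsequence would contradict Lemma \ref{L:bessel}. If $w$ is one of its limit points, then $\phi^l=T_w\phi^1$. Hence all the $\phi^l$ have the same norm, and this norm is one. The unit vectors $T_{z_n^1}f_n$ thus converge weakly to a unit vector. By the uniform convexity of $L^p$, they converge strongly.
\end{proof}

\section{The diagonal endpoint}\label{S:end}
From now on $p=q=p_*$. We first evaluate the inequality on truncations of $|\xi|^{-d/p}$, then exclude nonnegative extremals, and finally prove Theorem \ref{T:end}. Fix a smooth radial function $\eta\ge0$, supported in $\{1/2\le|\xi|\le2\}$, such that the functions $\eta_j:=\eta(2^{-j}\cdot)$, $j\in\bZ$, sum to one away from the origin.

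\subsection{The power function}
Put $F_n(\xi):=|\xi|^{-d/p}\sum_{|j|\le n}\eta_j(\xi)$. It equals $|\xi|^{-d/p}$ for $2^{-n}\le|\xi|\le2^n$.

\begin{lem}\label{L:power}
For every $\alpha>2$ we have $K_\alpha\in L^p$, and
\[\|F_n\|_p^p=2n|\bS^{d-1}|\log2+O(1),\qquad\|\E F_n\|_p^p=2n\Lambda_{d,\alpha}^p|\bS^{d-1}|\log2+O(1).\]
\end{lem}
\begin{proof}
The first formula follows by polar coordinates. Let $U_j:=\E(|\xi|^{-d/p}\eta_j)=\E D_{2^j}(|\xi|^{-d/p}\eta)$. Stationary phase gives $\|U_0(\cdot,t)\|_\infty\lesssim(1+|t|)^{-d/2}$, and $\|U_0(\cdot,t)\|_2$ is constant in $t$. Since $d(p-2)=\alpha$, these facts and \eqref{E:sym} imply
\[\|U_j(\cdot,t)\|_p^p\lesssim2^{j\alpha}(1+2^{j\alpha}|t|)^{-\alpha/2}.\]
As $\alpha>2$, the series $U:=\sum_jU_j$ converges in $L^p(\bR^d)$ for each $t\ne0$. On the slab $\Omega:=\{1\le|t|<2^\alpha\}$ we also have $\|U_j\|_{L^p(\Omega)}\lesssim2^{-c|j|}$ for some $c>0$.

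As a distribution, $U(\cdot,t)$ is the Fourier transform of $e^{it|\xi|^\alpha}|\xi|^{-d/p}$. Thus $U(\cdot,1)=K_\alpha$. Homogeneity and complex conjugation give $\|U(\cdot,t)\|_p^p=|t|^{-1}\|K_\alpha\|_p^p$, and therefore
\[\|U\|_{L^p(\Omega)}^p=2\alpha\|K_\alpha\|_p^p\log2=\Lambda_{d,\alpha}^p|\bS^{d-1}|\log2.\]
The dyadic dilates of $\Omega$ partition $\{t\ne0\}$. Rescaling each of them to $\Omega$, we find
\[\|\E F_n\|_p^p=\sum_{l\in\bZ}\Big\|\sum_{|j-l|\le n}U_j\Big\|_{L^p(\Omega)}^p.\]
The $l$-th term equals $\|U\|_{L^p(\Omega)}^p+O(2^{-c(n-|l|)})$ when $|l|\le n$, and it is $O(2^{-c(|l|-n)})$ otherwise. Summing in $l$ proves the second formula.
\end{proof}

\subsection{Nonnegative extremals}
The next lemma holds for any operator with equal input and output exponents. It is derived from the Marcinkiewicz--Zygmund theorem \cite{MZ}, whose short proof we include.

\begin{lem}[Weighted inequality]\label{L:weight}
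Let $S$ be a linear contraction between complex $L^p$ spaces, and suppose $\|Sh\|_p=\|h\|_p$. Then for all $g\in L^p$ and $2\le r<p$,
\begin{align}
\operatorname{Re}\int|Sh|^{p-2}\,\overline{Sh}\,Sg&=\operatorname{Re}\int|h|^{p-2}\,\overline h\,g,\label{E:EL}\\
\int|Sh|^{p-r}|Sg|^r&\le\int|h|^{p-r}|g|^r.\label{E:weight}
\end{align}
\end{lem}
\begin{proof}
The function $\varepsilon\mapsto\|h+\varepsilon g\|_p^p-\|S(h+\varepsilon g)\|_p^p$ on $\bR$ has a minimum at zero, which gives \eqref{E:EL}.

For $a,b\in\mathbb C$, the average of $|\omega_1a+\omega_2b|^p$ over the unit sphere of $\mathbb C^2$ is a constant multiple of $(|a|^2+|b|^2)^{p/2}$. Hence $S$, acting componentwise on pairs, is a contraction for the $L^p(\ell^2)$ norm. It is clearly a contraction for the $L^p(\ell^p)$ norm, and by interpolation it is one for $L^p(\ell^r)$. Therefore
\[\int(|Sh|^r+\varepsilon|Sg|^r)^{p/r}\le\int(|h|^r+\varepsilon|g|^r)^{p/r},\qquad\varepsilon\ge0.\]
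The two sides agree at $\varepsilon=0$. Their right derivatives there can be computed by dominated convergence, and comparing them gives \eqref{E:weight}.
\end{proof}

\begin{pro}\label{P:pos}
If $\alpha\ge d$, then no nonnegative function is an extremal for $M_{\alpha,p_*}$.
\end{pro}
\begin{proof}
Suppose that $f\ge0$ is an extremal. We show that the argument of $\E f$ is invariant under dilations, and that this is impossible.

\emph{Step 1: comparison of two dilates.} Let $S:=M^{-1}\E$, and let $f_1=D_{\lambda_1}f$ and $f_2=D_{\lambda_2}f$. Both are nonnegative extremals. The assumption $\alpha\ge d$ means that $r:=p-1\ge2$. Apply \eqref{E:weight} with $(h,g)=(f_2,f_1)$, and then \eqref{E:EL} with $(h,g)=(f_1,f_2)$. This gives
\[\int|Sf_2||Sf_1|^{p-1}\le\int f_2f_1^{p-1}=\operatorname{Re}\int|Sf_1|^{p-2}\,\overline{Sf_1}\,Sf_2.\]
The integrand on the left is the modulus of the one on the right. Hence, for all $\lambda_1,\lambda_2>0$,
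\begin{equation}\label{E:phase}
\overline{\E D_{\lambda_1}f}\;\E D_{\lambda_2}f\in[0,\infty)\quad\text{almost everywhere}.
\end{equation}

\emph{Step 2: restriction to the time axis.} Take a nonzero $\kappa\in C_c^\infty(0,\infty)$ with $\kappa\ge0$, and put
\[g:=\int_0^\infty\kappa(\lambda)D_\lambda f\,\frac{\mathrm d\lambda}\lambda.\]
Then $g\in L^p$ is nonnegative and nonzero. Integrating \eqref{E:phase} in both dilation parameters, with values in $L^{p/2}$, shows that $g$ also satisfies \eqref{E:phase}.

For $\omega\in\bS^{d-1}$, the function $\rho^{d/p}g(\rho\omega)$ is the multiplicative convolution of $\rho^{d/p}f(\rho\omega)$ with $\kappa$. By H\"older's inequality,
\[|g(\rho\omega)|+\rho|\partial_\rho g(\rho\omega)|\lesssim\rho^{-d/p}b(\omega),\qquad b(\omega):=\Big(\int_0^\infty f(\rho\omega)^p\rho^{d-1}\dd\rho\Big)^{1/p},\]
and $b$ is integrable on the sphere. Put $\gamma:=d/(\alpha p')\in(0,1)$ and $V_j:=\E(\eta_jg)$. The triangle inequality gives $|V_j|\lesssim2^{j\alpha\gamma}$. If $t\neq0$ and $|x|\le c2^{j(\alpha-1)}|t|$ with $c$ small, then the phase $\rho x\cdot\omega+t\rho^\alpha$ has $\rho$-derivative of size $2^{j(\alpha-1)}|t|$ on the support of $\eta_j$. One integration by parts in $\rho$ then gives
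\[|V_j(x,t)|\lesssim2^{j\alpha\gamma}(2^{j\alpha}|t|)^{-1}.\]
It follows that $\sum_jV_j$ converges locally uniformly on $\{t\ne0\}$ to a continuous representative of $\E g$, and that
\begin{equation}\label{E:axis}
\sum_j|V_j(0,t)|\lesssim t^{-\gamma},\qquad t>0.
\end{equation}
By continuity, \eqref{E:phase} for $g$ holds at every point with $t\neq0$. In view of \eqref{E:sym}, all the values $\E g(0,t)$, $t>0$, lie on one closed ray from the origin. So there is $\theta\in\bR$ such that
\begin{equation}\label{E:ray}
\operatorname{Im}\big(e^{-i\theta}\E g(0,t)\big)=0,\qquad t>0.
\end{equation}

\emph{Step 3: the Mellin transform.} Define $H$ on $(0,\infty)$ by
\[H(\rho^\alpha):=\alpha^{-1}\rho^{d/p}\int_{\bS^{d-1}}g(\rho\omega)\dd\omega.\]
This function is bounded and belongs to $L^p(\mathrm dy/y)$. It is not identically zero, because $g$ is nonnegative and nonzero. By \eqref{E:axis} we may take Laplace transforms term by term:
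\[\int_0^\infty e^{-\sigma t}\E g(0,t)\dd t=\int_{\bR^d}\frac{g(\xi)}{\sigma-i|\xi|^\alpha}\dd\xi=\int_0^\infty\frac{y^\gamma H(y)}{\sigma-iy}\,\frac{\mathrm dy}y,\qquad\sigma>0.\]
Thus \eqref{E:ray} implies
\begin{equation}\label{E:conv}
\int_0^\infty H(\sigma y)k(y)\,\frac{\mathrm dy}y=0\quad\text{for all }\sigma>0,\qquad k(y):=y^\gamma\,\frac{y\cos\theta-\sin\theta}{1+y^2}.
\end{equation}
In the variable $\log y$, this is a convolution equation with a Schwartz kernel. Recall that $\int_0^\infty y^{w-1}(1+y^2)^{-1}\dd y=\pi/(2\sin(\pi w/2))$ for $0<\operatorname{Re}w<2$. Hence
\[\int_0^\infty k(y)y^{i\tau}\,\frac{\mathrm dy}y=\pi\,\frac{\sin(\pi w/2-\theta)}{\sin(\pi w)},\qquad w=\gamma+i\tau,\]
and this does not vanish for real $\tau\ne0$. By \eqref{E:conv}, the Fourier transform of $v\mapsto H(e^v)$ is supported at the origin. So $H(e^v)$ is a polynomial in $v$. Since it belongs to $L^p(\bR)$, it is zero, which is a contradiction.
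\end{proof}

\subsection{Loss of compactness and the sharp constant}
For even $p$ we use the positivity behind the Hardy--Littlewood majorant property. The averaging below is a multilinear form of Schur's test for homogeneous kernels; compare \cite[Chapter IX]{HLP}.

\begin{proof}[\textbf{Proof of Theorem \ref{T:end}}]
(a) Lemma \ref{L:power} gives $M\ge\Lambda_{d,\alpha}$. By density there is an extremal sequence $\{g_n\}$ in $C_c(\bR^d\setminus\{0\})$. By Lemma \ref{L:sep}, the functions $f_n:=n^{-1/p}g_n^{n,L_n}$ form an extremal sequence if $L_n$ grows fast enough. We may also require that each annulus $\{\rho\le|\xi|<2\rho\}$ meet the support of at most one summand of $f_n$. The integral of $|f_n|^p$ over any such annulus is then at most $1/n$. The symmetries preserve this property, so every sequence $T_{z_n}D_{\lambda_n}f_n$ tends weakly to zero. As these are unit vectors, no subsequence converges strongly.

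(b) This is Proposition \ref{P:pos}.

(c) Write $p=2m$ with $m$ an integer. For $f\in L^1$ and $\varepsilon>0$,
\[\int|\E f(z)|^{2m}e^{-\varepsilon|z|^2}\dd z=\int W_\varepsilon\Big(\sum_{j=1}^m\big(\Gamma(\xi_j)-\Gamma(\xi_{m+j})\big)\Big)\prod_{j=1}^mf(\xi_j)\overline{f(\xi_{m+j})}\dd\xi_1\cdots\mathrm d\xi_{2m},\]
where $W_\varepsilon$ is a positive Gaussian. Let $\{f_y\}$ be a jointly measurable family indexed by a finite measure space $(Y,\nu)$, and let $0\le F\in L^1$. Integrate the identity for $f_y$ in $y$, apply H\"older's inequality in $y$ to the $2m$ factors, and let $\varepsilon\to0$. We obtain
\begin{equation}\label{E:major}
\int_Y|f_y|^p\dd\nu\le F^p\ \text{ a.e.}\quad\Longrightarrow\quad\int_Y\|\E f_y\|_p^p\dd\nu\le\|\E F\|_p^p.
\end{equation}

Let $f$ be continuous, with $\|f\|_p=1$ and support in $\{2^{-a}\le|\xi|\le2^a\}$ for a positive integer $a$. Consider the family $D_\lambda(f\circ O)$, where $2^{-n}\le\lambda\le2^n$ and $O$ ranges over the orthogonal group. Use the product of $\mathrm d\lambda/\lambda$ and Haar probability measure. Every member of the family has extension of norm $\|\E f\|_p$ and is supported in $\{2^{-n-a}\le|\xi|\le2^{n+a}\}$. By polar coordinates,
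\[\int_0^\infty\!\int|D_\lambda(f\circ O)(\xi)|^p\dd O\,\frac{\mathrm d\lambda}\lambda=\frac{|\xi|^{-d}}{|\bS^{d-1}|}.\]
Hence \eqref{E:major} applies with $F=|\bS^{d-1}|^{-1/p}F_{n+a}$, and Lemma \ref{L:power} gives
\[2n\|\E f\|_p^p\log2\le2(n+a)\Lambda_{d,\alpha}^p\log2+O(1).\]
Letting $n\to\infty$ and using density, we get $M\le\Lambda_{d,\alpha}$. Together with (a), this proves $M=\Lambda_{d,\alpha}$.

Finally, take $Y$ to be a single point in \eqref{E:major}. This gives $\|\E f\|_p\le\|\E|f|\|_p$ for $f\in L^1\cap L^p$, and by continuity for all $f\in L^p$. If $f$ were an extremal, then $|f|$ would be one too. Since $\alpha\ge2d$, this contradicts (b).
\end{proof}

\end{document}
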